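\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
{\large Purely singular splittings by intervals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be the set of nonzero integers from $-k_1$ to $k_2$, where $0\le k_1\le k_2$. Let $G$ be a
finite abelian group whose order has no prime factor above $k_2$. Suppose that, for some
$S\subseteq G$, the map $(m,s)\mapsto ms$ is a bijection from $M\times S$ onto $G\setminus\{0\}$.
In 2018, Zhang and Ge conjectured that if $1\le k_1<k_2$ and $k_1+k_2\ge4$, then a nontrivial cyclic
group of this kind has order $k_1+k_2+1$. This was known for $k_1+k_2\le30$ and in some other special
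cases. We prove the Zhang--Ge conjecture, and we determine the groups $G$ that occur for every pair
$(k_1,k_2)$. It follows that if $k_1\ge1$ and $k_1+k_2\ge5$ is odd, then the quasi-cross with arm
lengths $k_1$ and $k_2$ has no lattice tiling of $\Z^n$ for any $n\ge2$.
\end{abstract}

\section{Introduction}
Questions about tiling space by clusters of cubes often become arithmetic questions about finite
abelian groups. A classical instance is the theory of group splittings, which grew out of tilings by
crosses and semicrosses \cite{SteinSzabo} and which also describes linear perfect codes for a single
error of limited magnitude \cite{Schwartz2012,Schwartz2014}. In this setting, Zhang and Ge
\cite{ZhangGe} proposed in 2018 a conjecture on the \emph{purely singular} splittings defined below.

Fix integers $0\le k_1\le k_2$ with $k_2\ge1$, and put
\[
 M=\{-k_1,\ldots,k_2\}\setminus\{0\},\qquad k=|M|=k_1+k_2 .
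\]
The set $M$ of \emph{multipliers} is said to \emph{split} a finite abelian group $G$ if there is a set
$S\subseteq G$ of \emph{splitters} such that
\begin{equation}\label{splitting}
 M\times S\to G\setminus\{0\},\qquad (m,s)\mapsto ms,
\end{equation}
is a bijection. The \emph{quasi-cross} in $\Z^n$ consists of $0$ and the multiples of the unit vectors
by elements of $M$. Its translates by some subgroup of $\Z^n$ tile $\Z^n$ if and only if $M$ splits an
abelian group of order $nk+1$ \cite{Schwartz2012}. A splitting is \emph{purely singular} if every prime
factor of $|G|$ is at most $k_2$, and \emph{nonsingular} if none is. Hickerson \cite{Hickerson} reduced
the study of arbitrary splittings to these two kinds. The Zhang--Ge conjecture asserts that if
$1\le k_1<k_2$ and $k\ge4$, and if $M$ splits $\Z_N$ purely singularly, then $N=1$ or $N=k+1$. Later
work \cite{YuanZhao,ZhaoYuan,Yuan} settles special cases, and to our knowledge the conjecture has been
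open until now. We prove it here, as part of a classification that holds for all $k_1$ and $k_2$.

Zhang and Ge verified their conjecture for several small pairs with $k_1\le2$. Yuan and Zhao
\cite{YuanZhao} proved it when $N$ is a power of $2$. The same authors \cite{ZhaoYuan} then proved it
when $k_1=k_2-1$, when every splitter is a unit, when the odd part of $N$ is a prime power or a product
of two primes, and when $k\le14$. Yuan \cite{Yuan} extended the last range to $k\le30$.

Our proof, in Section~\ref{secsolution}, shares a cross-multiplication step with the argument by which Campbell \cite{Campbell} showed
that a group of order $k$ admitting a group map from $\{1,\ldots,k\}$ is abelian. There, ratios of small
integers are shown to have distinct images by cross-multiplying, and the proof ends because these
images fill more than half of the group. Here, cross-multiplying shows that every unit of $\Z_N$ is the
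ratio of a splitter to a multiplier, and hence that no splitter $s$ has $1<\gcd(s,N)\le k_2$. We then
show, for odd $N$, that two different minimal divisors of $N$ above $k_2$ would give two disjoint
families of splitters, each representing more than half of the same set.

\begin{remark}
The analogous conjecture for $k_1=0$, where the order $2k+1$ can also occur, was made by Woldar
\cite{Woldar} in 1995 and proved by Leung and Zhang \cite{LeungZhang} in 2026. Their theorem contains
no case of the Zhang--Ge conjecture. Its proof rests on an exact count of the integers in
$\{1,\ldots,k\}$ prime to a certain modulus, and this count uses the fact that the interval begins
at $1$. We do not use their theorem, and we recover it as the case $k_1=0$ of Theorem~\ref{thmmain}.
\end{remark}

\section{A complete classification}\label{secsolution}
Groups are written additively, $\phi$ is Euler's function, and $U_N$ is the group of units of $\Z_N$.
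Until Theorem~\ref{thmmain}, we assume that \eqref{splitting} is a purely singular splitting of a group
$G$ of order $N>1$. We write $n=|S|$, so that $N=nk+1$. An element $ms$ is said to be
\emph{represented by} the splitter $s$.

We first recall a standard reduction (cf.\ \cite{Hickerson,Schwartz2012}).

\begin{lemma}\label{lemcyclic}
The group $G$ is cyclic.
\end{lemma}

\begin{proof}
Otherwise $[G:pG]\ge p^2$ for some prime $p\le k_2$. Let
$t=\lfloor k_1/p\rfloor+\lfloor k_2/p\rfloor\ge1$. The $tn$ products $ms$ with $p\mid m$ are distinct
nonzero elements of $pG$. Thus $p^2(tn+1)\le nk+1$, and so $p^2t<k$. However,
$k\le pt+2(p-1)\le p^2t$.
\end{proof}

From now on $G=\Z_N$. The \emph{type} of $x\in\Z_N$ is $\gcd(x,N)$. For $d\mid N$, there are
$\phi(N/d)$ elements of type $d$, and they are the products $du$ with $u\in U_N$. A divisor of $N$ is
\emph{small} if it is at most $k_2$, and \emph{large} otherwise. Every small divisor belongs to $M$,
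every prime divisor is small, and $N$ is large.

Let $M_0$ and $S_0$ be the sets of multipliers and of splitters that are prime to $N$, and put
$n_0=|S_0|$. A product is a unit exactly when both factors are, so $(m,s)\mapsto ms$ is a bijection
from $M_0\times S_0$ onto $U_N$. In particular,
\begin{equation}\label{unitcount}
 n_0|M_0|=\phi(N).
\end{equation}
The next lemma is the counterpart of \cite[Lemma~3]{Campbell}. It is also an instance of the classical
fact that a factor in a factorization of a finite abelian group may be replaced by its inverse
\cite{SzaboSands}. Its use here is to control the splitters that are \emph{not} units.

\begin{lemma}\label{lemratio}
The map $\Theta\colon M_0\times S_0\to U_N$ given by $\Theta(m,s)=sm^{-1}$ is a bijection.
\end{lemma}

\begin{proof}
If $sm^{-1}=s'(m')^{-1}$, then $m's=ms'$, so $m=m'$ and $s=s'$ by \eqref{splitting}. Hence $\Theta$ is
injective, and it is surjective by \eqref{unitcount}.
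\end{proof}

\begin{lemma}\label{lemgap}
Every splitter outside $S_0$ has large type. The map $(m,s)\mapsto ms$ is a bijection from
$M\times S_0$ onto the set of elements of small type.
\end{lemma}

\begin{proof}
Let $s'\in S$ have small type $d$, and write $s'=du$ with $u\in U_N$. By Lemma~\ref{lemratio}, we have
$u=sm^{-1}$ for some $m\in M_0$ and $s\in S_0$. Then $ms'=ds$. Since $d\in M$, this forces
$s'=s\in S_0$.

Now let $m\in M$. If $s\in S_0$, then $ms$ has type $\gcd(m,N)\le k_2$. If $s\in S\setminus S_0$, then
the type of $ms$ is a multiple of the type of $s$, so it is large. This proves the second assertion.
\end{proof}

Call a large divisor of $N$ \emph{minimal} if all of its proper divisors are small. Every large divisor
is a multiple of a minimal one. Our next aim is to prove that there is only one minimal divisor. For
$D\mid L\mid N$, define
\[
 X(D,L)=\{x\in\Z_N : Dx\text{ has type }L\}.
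\]
Multiplication by $D$ maps $\Z_N$ onto $D\Z_N$ with fibers of size $D$, so $|X(D,L)|=D\phi(N/L)$.

\begin{lemma}\label{lemshare}
Let $D\ne N$ be a minimal divisor, and let $D\mid L\mid N$. Among the elements of type $L$, the
proportion represented by splitters of type $D$ is at least the proportion of elements of $X(D,L)$ that
have small type.
\end{lemma}

\begin{proof}
Let $c$ be the number of splitters of type $D$, and let $\mu(L)$ be the number of $m\in M$ for which
$Dm$ has type $L$. The splitters of type $D$ represent exactly $c\mu(L)$ elements of type $L$.
Multiplication by a unit preserves types, so Lemma~\ref{lemgap} shows that exactly $n_0\mu(L)$ elements
of $X(D,L)$ have small type.

An element of type $D$ is nonzero. By Lemma~\ref{lemgap}, the splitter representing it has large type.
That type divides $D$, so it equals $D$. Therefore $c\mu(D)=\phi(N/D)$. Since also
$n_0\mu(D)\le|X(D,D)|=D\phi(N/D)$, we obtain $c\ge n_0/D$. Consequently,
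\[
 \frac{c\mu(L)}{\phi(N/L)}\ge\frac{n_0\mu(L)}{D\phi(N/L)}=\frac{n_0\mu(L)}{|X(D,L)|}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemodd}
If $N$ is odd, then $N$ has only one minimal divisor.
\end{lemma}

\begin{proof}
Suppose not, and let $L$ be the least divisor of $N$ that is a multiple of two different minimal
divisors. Let $D_1,\ldots,D_r$, where $r\ge2$, be all the minimal divisors that divide $L$, and put
$e_i=L/D_i$. No $D_i$ divides another, so $e_i>1$ and $D_i\ne N$. For $i\ne j$, the choice of $L$ gives
$\operatorname{lcm}(D_i,D_j)=L$. Hence the $e_i$ are pairwise coprime, and
\begin{equation}\label{gcdij}
 \gcd(D_i,D_j)=D_i/e_j=D_j/e_i\qquad(i\ne j).
\end{equation}

We claim that the number in \eqref{gcdij} exceeds $1$. Otherwise $L=D_iD_j$. Choose primes $q\mid D_i$
and $q'\mid D_j$, where we may assume by symmetry that $q<q'$. Then $D_iq'/q$ is a large divisor of $N$
that is not a multiple of $D_i$. So $D_iq'$ is a multiple of two different minimal divisors. But $D_j$
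is not prime, since primes are small, and thus $D_iq'<L$. This contradiction proves the claim.

Fix $i$, and put $h_j=\gcd(e_j,D_i)$ for $1\le j\le r$. These are pairwise coprime divisors of $D_i$.
For $j\ne i$, we have $1<h_j=e_j<D_i$ by \eqref{gcdij} and the claim. Since $h_i$ is prime to such an
$h_j$, we also have $h_i<D_i$.

The elements of $X(D_i,L)$ are the products $x=e_iy$, where $y$ runs over the residues modulo
$N/e_i=D_i\cdot(N/L)$ that are prime to $N/L$. The type of such an $x$ is $e_i\gcd(y,D_i)$, which
divides $L$. This type is therefore large if and only if it is a multiple of some $D_j$. For $j\ne i$,
being a multiple of $D_j$ means that $D_j/e_i=D_i/h_j$ divides $y$. For $j=i$, it means that
$D_i/\gcd(e_i,D_i)=D_i/h_i$ divides $y$. Thus $x$ has large type if and only if
\begin{equation}\label{bad}
 (D_i/h_j)\mid y\quad\text{for some }j\in\{1,\ldots,r\}.
\end{equation}

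Restricting $y$ to be prime to $N/L$ does not increase the proportion of residues satisfying
\eqref{bad}. Indeed, the conditions for which $D_i/h_j$ shares a factor with $N/L$ become impossible,
and the remaining conditions are jointly independent of the restriction, by the Chinese remainder
theorem. Without the restriction, \eqref{bad} describes the union of the subgroups of $\Z_{D_i}$ of
orders $h_1,\ldots,h_r$, and any two of these meet only in $0$. So the proportion of elements of
$X(D_i,L)$ that have large type is at most
\[
 \rho=\frac{1}{D_i}\Big(1+\sum_{j=1}^r(h_j-1)\Big).
\]
If only one $h_j$ exceeds $1$, then $\rho=h_j/D_i\le1/3$, as $D_i$ is odd. Otherwise, let $a>1$ be one
of the $h_j$ and let $b>1$ be the product of the others. Then $a$ and $b$ are odd and coprime, so
$(a-2)(b-2)>2$. Since $ab\mid D_i$, we get
\[
 \rho\le\frac{a+b-1}{ab}<\frac12 .
\]

By Lemma~\ref{lemshare}, more than half of the elements of type $L$ are represented by splitters of
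type $D_i$. This holds for both $i=1$ and $i=2$, so some element has two representations, contrary to
\eqref{splitting}.
\end{proof}

For even $N$, the minimal divisor can be found directly. The divisibility $(k+1)\mid N$ in the next
proof is known (cf.\ \cite{Woldar,YuanZhao}).

\begin{lemma}\label{lemeven}
If $N$ is even, then $k+1$ is the only minimal divisor of $N$.
\end{lemma}

\begin{proof}
As $N=nk+1$, the number $k$ is odd. Put $Q=k+1$. Then $Q$ is even, $Q/2\le k_2$, and $M\cup\{0\}$
consists of $Q$ consecutive integers. The $N/2$ odd elements of $\Z_N$ are the products of the $Q/2$
odd multipliers with the odd splitters. Hence $N=Qc$ for an integer $c$.

The only multiple of $Q/2$ in $M$ is $Q/2$ itself. Counting the elements of type $Q/2$ by
Lemma~\ref{lemgap} therefore gives $n_0=\phi(2c)$. By \eqref{unitcount},
\[
 |M_0|=\frac{\phi(Qc)}{\phi(2c)}=\phi(Q)\prod_{q}\frac{q}{q-1},
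\]
where $q$ runs over the odd primes dividing both $Q$ and $c$. On the other hand, exactly $\phi(Q)$
multipliers are prime to $Q$, so $|M_0|\le\phi(Q)$. It follows that the product is empty, and that
every multiplier prime to $Q$ is prime to $N$. Every prime factor of $N$ is a multiplier, so every
prime factor of $N$ divides $Q$. Thus $c$ has no odd prime factor, and $n_0=\phi(2c)=c$.

By Lemma~\ref{lemgap}, there are $kc=N-c$ elements of small type. The $c$ multiples of $Q$ have large
type, so no other element does. Hence the large divisors of $N$ are exactly the multiples of $Q$ that
divide $N$.
\end{proof}

We may now write $D$ for the unique minimal divisor of $N$.

\begin{lemma}\label{lempower}
We have $N=D^j$ for some $j\ge1$, and $M$ splits $\Z_{D^i}$ for $1\le i\le j$. If $j\ge2$, then $D$ is
a prime power.
\end{lemma}

\begin{proof}
The elements of large type form the subgroup $D\Z_N\cong\Z_{N/D}$. By Lemma~\ref{lemgap}, $M$ splits
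this subgroup with splitter set $S\setminus S_0$. If $N/D>1$, then $N/D\ge k+1$, so $N/D$ is large and
$D$ divides it. In that case the splitting of $\Z_{N/D}$ is purely singular and again has minimal
divisor $D$. The first assertion follows by induction.

If $j\ge2$ and $D$ had prime factors $q<q'$, then $Dq'/q$ would be a large divisor of $N$ that is not a
multiple of $D$.
\end{proof}

It remains to treat $N=D$, and $N=D^2$ with $D$ a prime power. These cases are essentially known: see
\cite[Theorem~1.3]{ZhaoYuan} for the first, and \cite{Szabo,YuanZhao} for the second. We include short
proofs that cover all pairs $(k_1,k_2)$. The first is modeled on Stein's argument for semicrosses
\cite[Chapter~4]{SteinSzabo}, and the second counts cyclotomic factors as in \cite{CovenMeyerowitz}.

\begin{lemma}\label{lemfirst}
If $N=D$, then either $n=1$, or $n=2$ and $k_1=0$.
\end{lemma}

\begin{proof}
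Assume that $n\ge2$. The number $N$ is composite and its proper divisors are small, so $N\le k_2^2$.

Fix distinct splitters $s$ and $s'$, and call a nonzero pair $(x,y)\in\Z^2$ a \emph{relation} if
$xs+ys'=0$ and $|x|,|y|\le k_2$. The coordinates of a relation are nonzero, since $0$ is not
represented. They have the same sign, since otherwise $|x|s=|y|s'$. They exceed $k_1$ in absolute
value, since $0<y\le k_1$, for instance, would give the two representations $xs=(-y)s'$.

Let $B=\{0,\ldots,k_2\}^2$. As $|B|>N$, the map $(a,b)\mapsto as+bs'$ is not injective on $B$, so $B$
contains a relation. The difference of two distinct relations in $B$ is a relation, so the relations in
$B$ are totally ordered coordinatewise. Let $(x,y)$ be the least one. If two points of $B$ have the
same image, then the larger one satisfies $a\ge x$ and $b\ge y$. The map is thus injective on the rest
of $B$, and
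\begin{equation}\label{notch}
 N\ge(k_2+1)^2-(k_2+1-x)(k_2+1-y).
\end{equation}

Keep $s$ fixed and let $s'$ vary. Since $-xs=ys'$ with $y\in M$, different choices of $s'$ give
different values of $x$. So for some $s'$ we have $x\ge k_1+n-1$ and $y\ge k_1+1$. The right side of
\eqref{notch} is strictly increasing in each of $x$ and $y$ on $B$, and its value at
$(k_1+n-1,\,k_1+1)$ is
\begin{equation}\label{corner}
 N+k_1(2k_2+2-k_1-2n).
\end{equation}

\medskip\noindent{\bf Case 1:} $k_1=0$. Then \eqref{notch} and \eqref{corner} force $(x,y)=(n-1,1)$.
Hence $n-1\le k$ and $(1-n)s\in S$. As $s$ was arbitrary, $s''=(n-1)^2s$ is also a splitter. From
$nk\equiv-1\pmod N$ we get $k(n-1)^2\equiv k+2-n\pmod N$, and so $ks''=(k+2-n)s$. Both $k$ and $k+2-n$
lie in $M$, so they are equal, and $n=2$.

\medskip\noindent{\bf Case 2:} $k_1\ge1$. Then \eqref{notch} and \eqref{corner} give
\begin{equation}\label{nlarge}
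 2n\ge2k_2+2-k_1>k_2 .
\end{equation}
Every splitter is a unit, by Lemma~\ref{lemgap}. Let $d$ be a divisor of $N$ with $1<d<N$, and let
$t\ge1$ be the number of multiples of $d$ in $M$. Counting the nonzero multiples of $d$ in $\Z_N$ gives
$nt=N/d-1<k_2<2n$. So $t=1$ and $N/d=n+1$. There is thus only one such $d$, which means that $N=p^2$
for the prime $p=n+1$. Then $k=p+1$, and $p\le k_2$ gives $(k_1,k_2)=(1,p)$. Now \eqref{nlarge} reads
$2p-2\ge2p+1$, which is false.
\end{proof}

\begin{lemma}\label{lemsecond}
If $N=D^2$, then $(k_1,k_2)=(1,2)$ and $D=4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lempower}, we have $D=p^b$ for a prime $p$, and $b\ge2$ because $p$ is small. For a
divisor $r>1$ of $D$, put
\[
 A_r=\{a\in\Z : p\nmid a,\ (D/r)a\in M\}.
\]
Multiplication by $D/r$ identifies $U_{rD}$ with the set of elements of $\Z_N$ of type $D/r$, and this
type is small. By Lemma~\ref{lemgap},
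\begin{equation}\label{level}
 A_r\times S_0\to U_{rD},\quad(a,s)\mapsto as,\quad\text{is a bijection.}
\end{equation}

\medskip\noindent{\bf Case 1:} $p$ is odd. Put $\nu=2b-1$, so that $U_N$ is cyclic of order
$(p-1)p^\nu$. Let $\psi$ be a character of $U_N$ of order $p^\nu$, and let $\chi=\psi^{p^{\nu-1}}$.
Then $\chi$ has order $p$, so it is a nontrivial character modulo $p^2$. Write $\chi(T)$ for the sum of
$\chi$ over a set $T$. A vanishing sum of $p$th roots of unity has a number of terms divisible by $p$,
so $\chi(T)\ne0$ whenever $0<|T|<p$.

By Lemmas \ref{lemgap}, \ref{lempower} and \ref{lemfirst}, $M$ splits $\Z_D$ with a set $S'$ of one or
two units. Summing $\chi$ over $U_D$ gives $\chi(M_0)\chi(S')=0$, so $\chi(M_0)=0$. The same splitting
shows that the multipliers are distinct and nonzero modulo $D$, and hence $1\le|A_p|\le p-1$. Summing
$\chi$ over $U_{pD}$ and using \eqref{level}, we get $\chi(A_p)\chi(S_0)=0$, so $\chi(S_0)=0$.

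Write $\psi(u)=\exp(2\pi i\,\ell(u)/p^\nu)$ with $0\le\ell(u)<p^\nu$, and set
\[
 F(z)=\sum_{m\in M_0}z^{\ell(m)},\qquad H(z)=\sum_{s\in S_0}z^{\ell(s)}.
\]
Every nontrivial power of $\psi$ sums to zero over $U_N=M_0S_0$. Thus each of the cyclotomic
polynomials $\Phi_p,\Phi_{p^2},\ldots,\Phi_{p^\nu}$ divides $F$ or $H$, and we have just seen that
$\Phi_p$ divides both. Each of them takes the value $p$ at $1$. So $p^{\nu+1}$ divides
$F(1)H(1)=(p-1)p^\nu$, which is impossible.

\medskip\noindent{\bf Case 2:} $p=2$. By Lemma~\ref{lemeven}, we have $D=k+1$. So the integers $a$ with
$(D/r)a\in M\cup\{0\}$ form an interval $[-\ell_1,\ell_2]$, where $0\le\ell_1\le\ell_2$ and
$\ell_1+\ell_2=r-1$. In particular, $A_2=\{1\}$. By \eqref{level}, the set $S_0$ has $D$ elements and
meets every odd class modulo $2D$, and hence every odd class modulo $8$.

Let $r\ge4$, and regard $S_0$ as a subset of $U_{rD}$. Any $g\equiv9\pmod{16}$ generates the subgroup
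of residues congruent to $1$ modulo $8$. Therefore:
\begin{itemize}
\item[$(*)$] No proper subset of $U_{rD}$ containing $S_0$ is invariant under multiplication by an
element $g\equiv9\pmod{16}$.
\end{itemize}
The set $A_4$ is $\{1,3\}$ or $\{-1,1\}$. In the first case, $3S_0$ is the complement of $S_0$ in
$U_{4D}$, so $9S_0=S_0$, contrary to $(*)$. Hence $A_4=\{-1,1\}$ and $k_1\ge D/4$. If $D=4$, this gives
$(k_1,k_2)=(1,2)$.

Suppose that $D\ge8$. Since $k_1\ge D/4$, the set $A_8$ is $\{-3,-1,1,3\}$ or $\{-1,1,3,5\}$. Work in
$U_{8D}$, and put $T=S_0\cup(-S_0)$. In the first case, $3T$ is the complement of $T$, so $9T=T$,
contrary to $(*)$. In the second case, the complement of $T$ is $3S_0\cup5S_0$, and it is closed under
negation. As $-3S_0$ is disjoint from $3S_0$, it equals $5S_0$. So $S_0$ is invariant under
$-5\cdot3^{-1}\equiv9\pmod{16}$, again contrary to $(*)$.
\end{proof}

\begin{theorem}\label{thmmain}
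The set $M$ splits a nontrivial finite abelian group $G$ purely singularly if and only if one of the
following holds:
\begin{itemize}
\item[\textup{(a)}] $G\cong\Z_{k+1}$, and $k+1$ is composite;
\item[\textup{(b)}] $k_1=0$, $G\cong\Z_{2k+1}$, and $2k+1$ is composite;
\item[\textup{(c)}] $(k_1,k_2)=(1,2)$, and $G\cong\Z_{4^j}$ for some $j\ge2$.
\end{itemize}
In particular, the Zhang--Ge conjecture is true.
\end{theorem}

\begin{proof}
Suppose that such a splitting exists. By Lemmas \ref{lemcyclic} and \ref{lemodd}--\ref{lempower}, we
have $G\cong\Z_{D^j}$, where $D$ is composite and $M$ splits $\Z_{D^i}$ purely singularly for
$1\le i\le j$. If $j=1$, then Lemma~\ref{lemfirst} gives (a) or (b). If $j\ge2$, then
Lemma~\ref{lemsecond}, applied to $\Z_{D^2}$, gives (c).

Conversely, in each of the three cases the prime factors of $|G|$ are at most $k_2$. In (a) take
$S=\{1\}$, and in (b) take $S=\{1,-1\}$. The splittings in (c) were found by Schwartz
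\cite{Schwartz2012}. To obtain them, note that the odd integers between $0$ and $4^j/2$ represent each
element of $\Z_{4^j}\setminus4\Z_{4^j}$ exactly once, and split the subgroup $4\Z_{4^j}$ by induction.

Finally, if $k_1\ge1$ and $k\ge4$, then only (a) is possible.
\end{proof}

We can now drop the assumption that the splitting is purely singular. What is left of the
classification of splittings by $M$ is the question of which groups of prime order are split, and we do
not address that question in general.

\begin{theorem}\label{thmall}
The set $M$ splits a finite abelian group $G$ if and only if $G\cong G_0\times G_1$, where $G_0$ is
trivial or is listed in Theorem~\ref{thmmain}, and $M$ splits $\Z_p$ for every prime $p$ dividing
$|G_1|$.

If $k_1\ge1$ and $k$ is odd, then the quasi-cross has a lattice tiling of $\Z^n$ if and only if either
$n=1$, or $(k_1,k_2)=(1,2)$ and $3n+1$ is a power of $4$.
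\end{theorem}

\begin{proof}
If $M$ splits $\Z_p$, then $p>k\ge k_2$. So in any decomposition of the stated kind, $G_0$ is the
product of the Sylow subgroups of $G$ for the primes up to $k_2$, and $G_1$ is the product of the
others. Define $G_0$ and $G_1$ in this way. Hickerson \cite{Hickerson} proved that $M$ splits $G$ if
and only if it splits both $G_0$ and $G_1$, and that $M$ splits $G_1$ if and only if it splits $\Z_p$
for every prime $p$ dividing $|G_1|$. The first assertion now follows from Theorem~\ref{thmmain}.

Let $k_1\ge1$ and let $k$ be odd. Then $M$ splits no group of prime order, by a known parity argument
(cf.\ \cite{ZhangGe,ZhaoYuan}). Suppose that $M$ splits $\Z_p$ with splitter set $S$, and identify each
subset of $U_p$ with its sum in the group algebra $\mathbb{F}_2[U_p]$. Then $MS=U_p$, so
$M^2S=kU_p=U_p$. In characteristic $2$, the element $M^2$ is the sum of the group elements $m^2$ for
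$m\in M$, and the terms from $m=1$ and $m=-1$ cancel. So $M^2S$ has at most $(k-2)|S|<p-1$ terms, a
contradiction.

Hence $G_1$ is trivial whenever $M$ splits $G$. The second assertion follows from
Theorem~\ref{thmmain} and the equality $|G|=nk+1$.
\end{proof}

\end{document}
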